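\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sw}{\mathsf w}
\newcommand{\sk}{\mathsf k}
\newcommand{\sJ}{\mathsf J}
\newcommand{\He}{\mathrm{He}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

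\title[Local limit theorem for the cover time of a tree]
{Local limit theorem and complete asymptotic expansion for the cover time of a regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80; 60F05; 60G50}
\keywords{Cover time. Regular tree. Local limit theorem. Asymptotic expansion.}

\begin{abstract}
Let $\CC_n$ be the number of steps that simple random walk needs to visit every vertex of the $b$-ary tree of depth $n$. For $b=2$ it is known that $\sqrt{\CC_n}$, scaled and centered, converges to a randomly shifted Gumbel law. For every $b\ge2$ we expand both the distribution function and the point probabilities $\bP(\CC_n=t)$ to all orders in $n^{-1/2}$ and $n^{-1}\log n$, and we compute the first two corrections. The known limit theorem holds at rate exactly $n^{-1/2}$. An explicit change of centering improves the rate to $1/n$, and no centering does better.
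\end{abstract}
\maketitle

\section{Introduction}
We first state the results, then compare them with earlier work, and finally outline the proof.

\subsection{Notation and main result}
Fix an integer $b\ge2$. Let $\TT_n$ be the $b$-ary tree of depth $n$, with its top vertex $o$ joined to one further vertex $\rho$, and let $V_k$ be the set of the $b^k$ vertices lying $k$ levels below $o$. Start a discrete time simple random walk at $\rho$, and let $\CC_n$ be the first time by which it has visited every vertex. Put
\[
c=\sqrt{2\log b},\qquad m_n=cn-\frac{\log n}{c},\qquad B_n=\frac{b^{n+1}}{b-1},\qquad Y_n=\sqrt{\CC_n/B_n}-m_n .
\]
To describe the limit of $Y_n$, attach independent standard Gaussians $\gamma_v$ to the vertices below $o$ in the infinite tree, and let $g_v$ be their sum along the path from $o$ to $v$. With $\bar g_k=b^{-k}\sum_{v\in V_k}g_v$, the limits
\[
X_\infty=\lim_{k\to\infty}\sum_{v\in V_k}(ck+g_v)e^{-c(ck+g_v)},\qquad \bar g_\infty=\lim_{k\to\infty}\bar g_k
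\]
exist almost surely, and $0<X_\infty<\infty$, see \cite[Proposition A.3]{Ai}. Set $X'_\infty=X_\infty e^{c\bar g_\infty}$.

Our expansions are in the two small parameters
\[
\ep_n=n^{-1/2},\qquad \la_n=n^{-1}\log n .
\]
We write $O^*(a_n)$ for $O(a_n\log^Cn)$ with some finite $C$, and call a quantity \emph{negligible} if it is $O(n^{-A})$ for every $A$. The positive constants $C,\delta$ may change from line to line, and may depend on $b$ and on fixed orders of expansion or differentiation.

\begin{theorem}\label{thm:main}
There exist $\alpha_*\in(0,\infty)$ and Schwartz functions $F_{ij}$, indexed by the pairs $(i,j)\ne(0,0)$ of non-negative integers, with the following property. Let
\[
F(y)=F_{00}(y)=\bE\exp\{-\alpha_*X'_\infty e^{-cy}\},\qquad F_n^{[N]}=\sum_{i+2j<N}\ep_n^i\la_n^jF_{ij}.
\]
Then for every $N\ge1$,
\begin{equation}\label{eq:cdf}
\sup_{y\in\bR}\big|\bP(Y_n\le y)-F_n^{[N]}(y)\big|=O^*(n^{-N/2}),
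\end{equation}
and, uniformly over the positive integers $t\equiv n+1\pmod 2$,
\begin{equation}\label{eq:local}
\sqrt{tB_n}\;\bP(\CC_n=t)=\big(F_n^{[N]}\big)'\big(\sqrt{t/B_n}-m_n\big)+O^*(n^{-N/2}).
\end{equation}
The first two corrections are $F_{10}=\kappa_1F'$ and $F_{01}=-\kappa_2F'$, where
\[
\kappa_1=\frac{2\sqrt{2\pi}}{c^2},\qquad \kappa_2=\frac{11-12\log2}{2c^3}.
\]
\end{theorem}

The last vertex to be visited is a leaf, so $\CC_n$ always has the parity of $n+1$. For $b=2$, the main theorem of Dembo, Rosen and Zeitouni \cite[Theorem 1.1]{DRZ} states that $\bP(Y_n\le y)\to F(y)$. We obtain the exact rate in that theorem, and the best rate that any centering can give.

\begin{corollary}\label{cor:rate}
Let $d_n(s)=\sup_y|\bP(Y_n-s\le y)-F(y)|$ and $s_n=-\kappa_1\ep_n+\kappa_2\la_n$.
\begin{enumerate}
\item[(a)] $\sqrt n\,d_n(0)\to\kappa_1\max F'$.
\item[(b)] For all large $n$, one has $\delta/n\le\inf_s d_n(s)\le d_n(s_n)\le C/n$.
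\item[(c)] For all integers $p,N\ge1$, one has $\bE Y_n^p=\int y^p\,dF_n^{[N]}(y)+O^*(n^{-N/2})$. In particular, with $\bar y=\int y\,dF(y)$,
\[
\frac{\bE\,\CC_n}{B_n}=(m_n+\bar y)^2-\frac{4\sqrt{2\pi}}{c}\sqrt n+\frac{11-12\log 2}{c^2}\log n+O(1).
\]
\end{enumerate}
\end{corollary}

\subsection{Background and related results}
Aldous \cite{Al} found the leading order of $\CC_n$. For the binary tree, Bramson and Zeitouni \cite{BZ} used a recursion to prove tightness around the median, Ding and Zeitouni \cite{DZ} found the logarithmic term of $m_n$, and Belius, Rosen and Zeitouni \cite{BRZ} proved that $Y_n$ is tight. Convergence in law is due to Cortines, Louidor and Saglietti \cite{CLS} and, by another method, to Dembo, Rosen and Zeitouni \cite{DRZ}. Limit laws have also been obtained for biased walks on trees \cite{Bai,Cr}, for wired planar domains \cite{LS} and for two-dimensional tori \cite{DRZ2,Zh}. We know of no earlier rate of convergence or local limit theorem for $\CC_n$. Our proof does not use the results just listed.

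The form of the expansion is suggested by the Fisher--KPP equation. There, Ebert and van Saarloos \cite{EvS} predicted a universal correction of order $t^{-1/2}$ to the position of the front, which Nolen, Roquejoffre and Ryzhik \cite{NRR} proved. Berestycki, Brunet and Derrida \cite{BBD} predicted the term of order $t^{-1}\log t$. Graham \cite{Gr} proved it, and gave a formal expansion to all orders. We take from \cite{NRR,Gr} the plan of matching an inner and an outer expansion, and of tuning one free constant for each Dirichlet eigenfunction. The idea of using the local time on a level of the tree as a clock comes from \cite[Section 9]{CLS}, see also \cite[Section 3]{DRZ}.

The cover time differs from such fronts in three ways. First, its recursion is not translation invariant, and this changes the corrections: $\kappa_1$ is two thirds of the Ebert--van Saarloos value $3\sqrt{2\pi}/c^2$. Second, the recursion describes local time and not real time. In the limit the two differ by an independent Gaussian \cite{CLS,DRZ}, which has to be \emph{removed} to reach real time, and deconvolution does not preserve polynomial error bounds. Third, \eqref{eq:local} concerns $Y_n$ on an exponentially small scale.

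\subsection{Structure of the paper}
We realize the walk as the jump chain of the continuous time walk that crosses each edge at rate one, and write $\ell_v(t)$ for the time spent at $v$ up to time $t$. Let $u_n(x)$ be the probability that some $v\in V_n$ has $\ell_v=0$ when $\ell_o$ first reaches $x^2/2$. Our main tool is an expansion of this non-increasing function. Below, the derivatives of a function include the function itself.

\begin{theorem}\label{thm:u}
There exist $\alpha_*\in(0,\infty)$ and smooth functions $U_{ij}$ on $\bR$, with
\begin{equation}\label{eq:phi}
U_{00}(z)=\phi(z):=1-\bE\exp\{-\alpha_*X_\infty e^{-cz}\},
\end{equation}
such that for every $N$,
\begin{equation}\label{eq:uexp}
\sup_{z\ge-m_n}\Big|u_n(m_n+z)-\sum_{i+2j<N}\ep_n^i\la_n^jU_{ij}(z)\Big|=O^*(n^{-N/2}).
\end{equation}
Each derivative of each $U_{ij}$ is bounded by $C(1+z_+)^Ce^{-cz_+}$. Moreover $U_{10}=\kappa_1\phi'$, $U_{01}=-\kappa_2\phi'$, and $\wt U:=U_{20}-\frac12\kappa_1^2\phi''$ satisfies $\wt U(z)/\phi'(z)\sim z^2/(2c)$ as $z\to\infty$.
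\end{theorem}

In Section \ref{sec:time} we deduce \eqref{eq:cdf} from Theorem \ref{thm:u}, by representing the local times on the first $O(\log n)$ levels through independent Gaussians. In Section \ref{sec:local} we find a smooth independent summand inside $\CC_n$, which gives \eqref{eq:local}, and we prove Corollary \ref{cor:rate}. Section \ref{sec:u} derives Theorem \ref{thm:u} from a stability lemma and a family of approximate solutions. These are constructed in Section \ref{sec:match}, where $\kappa_1$ and $\kappa_2$ are also computed.

We use two more known facts about $X_\infty$. For every $k$,
\begin{equation}\label{eq:fix}
X_\infty=\sum_{v\in V_k}e^{-c(ck+g_v)}X_\infty^{(v)},
\end{equation}
where the $X_\infty^{(v)}$ are independent copies of $X_\infty$, independent of $(g_v)_{v\in V_k}$. This is a smoothing equation in the non-lattice boundary case, so by \cite[Theorem 2.18]{DL} (see also \cite{BK}) there is $C_0\in(0,\infty)$ with
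\begin{equation}\label{eq:DL}
1-\bE e^{-sX_\infty}\sim C_0\,s\log(1/s)\qquad\text{as }s\downarrow0 .
\end{equation}

\section{Changing the clock: from Theorem \ref{thm:u} to the expansion \eqref{eq:cdf}}\label{sec:time}

Let $v$ be a child of $u$. The excursions from $u$ into the subtree of $v$ form a rate one Poisson process in the clock $\ell_u$, independent of the motion outside that subtree. Each of them spends a standard exponential time at $v$. Hence $\ell_v=A_v(\ell_u)$ whenever the walk is outside the subtree, where the $A_v$ are independent compound Poisson processes with
\begin{equation}\label{eq:laplace}
\bE e^{-\theta A_v(s)}=e^{-s\theta/(1+\theta)},\qquad\theta>-1 .
\end{equation}
Let $P(x,\cdot)$ be the law of $\sqrt{2A_v(x^2/2)}$. It has an atom $e^{-x^2/2}$ at zero, and on $(0,\infty)$ it has the density
\begin{equation}\label{eq:dens}
p(x,x')=xe^{-(x^2+x'^2)/2}I_1(xx'),
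\end{equation}
with $I_1$ the modified Bessel function. Chernoff's bound and \eqref{eq:laplace} give
\begin{equation}\label{eq:step}
P(x,\{x':|x'-x|>t\})\le2e^{-t^2/2}.
\end{equation}
We write $\sfp_t$ for the $N(0,t)$ density, and $\sfp=\sfp_1$.

Let $\Theta_d$ be the number of steps in an excursion from $\rho$ on $\TT_d$, for $d\ge1$. By the commute time identity, all mean hitting times on $\TT_d$ are at most $CdB_d$. The return time formula and Kac's moment bound therefore give
\begin{equation}\label{eq:Theta}
\bE\Theta_d=2\,\frac{b^{d+1}-1}{b-1},\qquad\bE\Theta_d^2\le Cd\,b^{2d}.
\end{equation}

Throughout this section $N\ge3$ is fixed, $\bar n$ is a large power of $2$, and
\[
n\in[\bar n,4\bar n],\qquad\Lambda=\log\bar n,\qquad k=\lceil(3N+3)\log_b\bar n\rceil .
\]
Put $x_v=\sqrt{2\ell_v}$ and $R=(b^{-k}\sum_{v\in V_k}x_v^2)^{1/2}$. Let $\sigma(r)$ be the first time at which $R=r$, and let $G_n(y)$ be the probability that $\TT_n$ is covered by time $\sigma(m_n+y)$. We always write $r=m_n+y$. Conditioning on the motion in the levels up to $k$ gives
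\begin{equation}\label{eq:Gn}
G_n(y)=\bE\prod_{v\in V_k}\Big(1-u_{n-k}\big(x_v(\sigma(r))\big)\Big).
\end{equation}

\begin{lemma}\label{lem:clock}
Uniformly in $|y|\le2\Lambda^3$,
\[
G_n(y-n^{-N})-Cn^{-N}\le\bP(Y_n\le y)\le G_n(y+n^{-N})+Cn^{-N}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(r)$ be the number of steps up to time $\sigma(r)$. The number of downward excursions from $V_k$ by that time is Poisson with mean $b^{k+1}r^2/2$, and their lengths are independent copies of $\Theta_{n-k-1}$. By \eqref{eq:Theta}, their total length has mean $r^2(B_n-B_k)$ and variance at most $Cn^3b^{2n-k}$.

The other steps belong to the initial passage to $V_k$, or to one of a Poisson$(b^kr^2/2)$ number of upward excursions from $V_k$. Each of these has mean length $O(k)$, since the walk drifts downward. The mean number of such steps is thus polynomial in $n$.

By the inequalities of Chebyshev and Markov, $|\mathcal N(r)/B_n-r^2|\le n^{-N}$ outside an event of probability $O(n^{-N})$. Finally, the tree is covered by time $\sigma(r)$ exactly when $\CC_n\le\mathcal N(r)$.
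\end{proof}

Let $(\gamma'_v)$ be an independent copy of $(\gamma_v)$. Let $\GG$ be the event that $|\gamma_v|\vee|\gamma_v'|\le\Lambda$ for all $v$ in levels $1,\dots,k$. Its complement has negligible probability.

\begin{lemma}\label{lem:rep}
On $\GG$ there are functions $\sJ(\tau)$ and $D_v(\tau)$, $v\in V_k$, determined by $\bar n$ and these Gaussians, with the following properties. They are holomorphic and $O(\Lambda^2)$ in the disc $|\tau|<\Lambda^{-5}$, real for real $\tau$, and satisfy $\sJ(0)=1$ and $D_v(0)=g_v-\bar g_k$. Further,
\[
\int_{|y|\le2\Lambda^3}\Big|G_n(y)-\bE\Big[\sJ(1/r)\prod_{v\in V_k}\big(1-u_{n-k}(r+D_v(1/r))\big);\GG\Big]\Big|\,dy
\]
is negligible, and it remains so when $G_n$ and the product are both replaced by $1$.
\end{lemma}

\begin{proof}
We begin with an identity of Ray--Knight type. Fix $w\in V_k$ and call the path from $o$ to $w$ the spine. While the walk is at $w$ we have $dt=d\ell_w$. At such times $\ell_u=A_v^{-1}(\ell_v)$ for the edges $(u,v)$ of the spine, and $\ell_v=A_v(\ell_u)$ for the other edges. For $h\ge0$ the compensation formula gives
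\[
\bE\int_0^\infty h(A_v^{-1}(s),s)\,ds=\int_0^\infty\bE\,h(\ell,A_v(\ell)+\mathsf e)\,d\ell ,
\]
where $\mathsf e$ is an independent standard exponential. Applying this along the spine, from $w$ upward, we get for any $\Phi\ge0$,
\[
\bE\int_0^\infty\Phi\big((x_v(t))_{v\in V_k}\big)\,d\ell_w(t)=\int_0^\infty\bE^w_x\,\Phi\big((x_v)_{v\in V_k}\big)\,x\,dx .
\]
Here, under $\bP_x^w$, the field $(x_v)$ is a tree-indexed Markov chain with $x_o=x$. Off the spine it has kernel $P$. On the spine, $x_v^2=2A_v(x_u^2/2)+2\mathsf e$ has the non-central chi-square law of $(x_u+\gamma_v)^2+\gamma_v'^2$. Since $R\,dR=b^{-k}\sum_wd\ell_w$, symmetry and \eqref{eq:Gn} yield
\begin{equation}\label{eq:RK}
\int h(r)G_n(r-m_n)\,r\,dr=\int_0^\infty\bE_x^w\Big[h(R)\prod_{v\in V_k}(1-u_{n-k}(x_v))\Big]x\,dx ,
\end{equation}
and likewise with $1$ in place of $G_n$ and of the product.

Take $|h|\le1$, supported in $|r-m_n|\le2\Lambda^3$. Both transition rules obey \eqref{eq:step}, so $\bP^w_x(|R-x|>t)\le2b^{k+1}e^{-t^2/(2k^2)}$. At a negligible cost we may thus restrict \eqref{eq:RK} to $|x-m_n|\le\Lambda^4$.

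Next, insert $I_1(s)=\frac1{2\pi}\int_{-\pi}^\pi e^{s\cos\theta}\cos\theta\,d\theta$ in \eqref{eq:dens} and discard the angles with $\cos\theta<0$. This gives
\[
p(x,x')\le\int_{-x}^x\sfp\big(x'-\sqrt{x^2-s^2}\big)\,\sfp(s)\,ds .
\]
As $p(x,\cdot)$ has mass $1-e^{-x^2/2}$, the law $P(x,\cdot)$ is within $e^{-x^2/2}$ in total variation of the law of $\sqrt{(x^2-\gamma_v'^2)_+}+\gamma_v$. At a negligible cost we may therefore restrict to $\GG$ and replace the chain by the recursion
\begin{equation}\label{eq:gauss}
x_v=\begin{cases}x_u\sqrt{1-\gamma_v'^2/x_u^2}+\gamma_v&\text{off the spine},\\[2pt]
(x_u+\gamma_v)\sqrt{1+\gamma_v'^2/(x_u+\gamma_v)^2}&\text{on the spine}.\end{cases}
\end{equation}

On $\GG$ this recursion makes sense for complex $x_o=x$ with $|x|>\Lambda^3$, and each step moves by at most $2\Lambda$. Define $R(x)=x\,(b^{-k}\sum_v(x_v/x)^2)^{1/2}$. Then $x_v-x$ and $R-x$ are holomorphic and $O(\Lambda^2)$ in this region, with values $g_v$ and $\bar g_k$ at infinity. Cauchy's estimate gives $R'=1+O(1/\Lambda)$ for $|x|>2\Lambda^3$. By the contraction principle, $R$ has a holomorphic inverse $x(r)=r+O(\Lambda^2)$ on $|r|>\Lambda^4$. Set
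\[
D_v(1/r)=x_v\big|_{x=x(r)}-r,\qquad\sJ(1/r)=x(r)x'(r)/r .
\]
The lemma follows by substituting $x=x(r)$ in \eqref{eq:RK} and taking the supremum over $h$.
\end{proof}

We now treat $\ep$ and $\la$ as independent variables, in the range $|\ep|,|\la|\le\bar n^{-1/3}$, with $|y|\le2\Lambda^3$. Put
\[
\tau=\frac{\ep^2}{c-\la/c+y\ep^2},\qquad\wt\ep=\frac{\ep}{\sqrt{1-k\ep^2}},\qquad\wt\la=\frac{\la+\ep^2\log(1-k\ep^2)}{1-k\ep^2},
\]
\[
z_v=y+ck+c^{-1}\log(1-k\ep^2)+D_v(\tau),\qquad q_v=\sum_{i+2j<12N+6}\wt\ep^{\,i}\,\wt\la^{j}\,U_{ij}(z_v),
\]
and
\[
H(y;\ep,\la)=\bE\Big[\sJ(\tau)\prod_{v\in V_k}(1-q_v);\GG\Big].
\]
This function depends on $\bar n$ but not on $n$. At $(\ep,\la)=(\ep_n,\la_n)$ we have $\tau=1/r$, $\wt\ep=\ep_{n-k}$, $\wt\la=\la_{n-k}$ and $z_v=r+D_v(1/r)-m_{n-k}$.

\begin{lemma}\label{lem:smooth}
On $\GG$ one has $|1-q_v|\le1-\phi(z_v)/2$. Each partial derivative of $H$ is $O^*(1)$, uniformly in the above range.
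\end{lemma}

\begin{proof}
By Cauchy's estimate, each derivative of $z_v$ and of $\sJ(\tau)$ is $O^*(1)$. It is clear from \eqref{eq:phi} that $\phi(z)\ge\delta e^{-cz_+}$. By Theorem \ref{thm:u}, each derivative of $q_v$ is then $O^*(1)\phi(z_v)$, and $q_v=\phi(z_v)(1+O^*(n^{-1/3}))$. This proves the first claim. With $\Sigma=\sum_v\phi(z_v)$, Leibniz' rule bounds a derivative of order $d$ of the product by $O^*(1)(1+\Sigma)^de^{-(\Sigma-d)/2}$, which is $O^*(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:cdf}]
By Theorem \ref{thm:u}, replacing each $u_{n-k}(r+D_v(1/r))$ by $q_v$ changes the product in Lemma \ref{lem:rep} by at most $b^kO^*(n^{-6N-3})=O^*(n^{-3N})$. Hence $G_n-H(\cdot\,;\ep_n,\la_n)$ is $O^*(n^{-3N})$ in $L^1[-2\Lambda^3,2\Lambda^3]$. The function $G_n$ is monotone and $\partial_yH=O^*(1)$. Averaging over intervals of length $n^{-N}$ and using Lemma \ref{lem:clock}, we obtain
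\begin{equation}\label{eq:block}
\bP(Y_n\le y)=H(y;\ep_n,\la_n)+O^*(n^{-N}),\qquad|y|\le\Lambda^3 .
\end{equation}

On $\GG$ we have $z_v=y+O(\Lambda^2)$. So $\prod_v(1-q_v)$ is negligible for $y\le-\Lambda^3/4$, and differs negligibly from $1$ for $y\ge\Lambda^3/4$. With the last assertion of Lemma \ref{lem:rep} and monotonicity, this shows that $\bP(|Y_n|\ge\Lambda^3/2)=O^*(n^{-N})$. Let $\chi$ be a smooth $[0,1]$-valued function supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Then \eqref{eq:block} holds for all real $y$ once $H$ is replaced by
\[
\chi(y/\Lambda^3)H+(1-\chi(y/\Lambda^3))\one_{y>0}.
\]
Denote by $F_{ij}^{\bar n}(y)$ the Taylor coefficients of this function at $\ep=\la=0$. All their derivatives are $O^*(1)$, and Taylor's formula gives
\begin{equation}\label{eq:block2}
\bP(Y_n\le y)=\sum_{i+2j<N}\ep_n^i\la_n^jF^{\bar n}_{ij}(y)+O^*(n^{-N/2}),\qquad n\in[\bar n,4\bar n],\quad y\in\bR .
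\end{equation}

To remove the dependence on $\bar n$, compare \eqref{eq:block2} for $\bar n$ and for $2\bar n$ at $n=s\bar n$, $s\in[2,4]$. With $d=i+2j$ we have $\ep_n^i\la_n^j=\bar n^{-d/2}s^{-d/2}(\Lambda+\log s)^j$. The finitely many functions $s^{-d/2}\log^js$ are linearly independent on $[2,4]$, uniformly so on fine grids. Passing between the powers of $\log s$ and those of $\Lambda+\log s$ costs a factor $O^*(1)$. It follows that
\begin{equation}\label{eq:cauchy}
\|F_{ij}^{2\bar n}-F^{\bar n}_{ij}\|_\infty=O^*(\bar n^{-(N-i-2j)/2}),\qquad i+2j<N.
\end{equation}
These differences are supported in $|y|\le2\Lambda^3$. By the inequality $\|h^{(d)}\|_\infty^2\le C\|h\|_\infty\|h^{(2d)}\|_\infty$, each of their Schwartz seminorms is $O^*(\bar n^{-1/4})$. Summing over dyadic $\bar n$ we obtain limits $F_{ij}$, with $F^{\bar n}_{ij}-F_{ij}=O^*(\bar n^{-1/4})$ in each seminorm. Thus $F_{00}'$ and all other $F_{ij}$ are Schwartz functions, and \eqref{eq:block2} and \eqref{eq:cauchy} give \eqref{eq:cdf}. By uniqueness of asymptotic expansions, the $F_{ij}$ do not depend on $N$.

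Finally, by \eqref{eq:phi} and \eqref{eq:fix},
\[
\bE\prod_{v\in V_k}\big(1-\phi(y+ck+g_v-\bar g_k)\big)=\bE\exp\{-\alpha_*X_\infty e^{c\bar g_k}e^{-cy}\},
\]
so $F_{00}=F$. At $\ep=\la=0$ the first derivatives of $\tau$ vanish. There, Theorem \ref{thm:u} gives $\partial_\ep H=\kappa_1\partial_yH$ and $\partial_\la H=-\kappa_2\partial_yH$, which identifies $F_{10}$ and $F_{01}$.
\end{proof}

\section{Point probabilities and rates: proof of \eqref{eq:local} and Corollary \ref{cor:rate}}\label{sec:local}

Write $\pi_n(t)=\bP(\CC_n=t)$. Because \eqref{eq:cdf} holds to all orders, a smoothness bound that loses a power of $n$ will suffice.

\begin{lemma}\label{lem:lip}
For all large $n$ and all integers $t$, $|\pi_n(t+2)-\pi_n(t)|\le Cn^6B_n^{-2}$.
\end{lemma}

\begin{proof}
In this proof choose $k$ with $n^3\le b^k<bn^3$. Call an excursion from the parent of $v\in V_k$ into the subtree of $v$ \emph{idle} if that subtree was covered before the excursion began. An idle excursion ends where it started and leaves the visited set unchanged. We may therefore draw the idle excursions from an independent i.i.d.\ stock, which has no influence on the rest of the path. This gives
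\[
\CC_n=\CC^\circ+\Theta^{(1)}+\dots+\Theta^{(I)},
\]
where $I$ counts the idle excursions before time $\CC_n$, and the $\Theta^{(i)}$ are i.i.d.\ copies of $\Theta_{n-k}$, independent of $(\CC^\circ,I)$.

Whenever the walk leaves a subtree that it has just finished covering, it steps straight back into it with probability $1/(b+1)$. The first $b^k-1$ such occasions come before $\CC_n$. So $I$ dominates a Binomial$(b^k-1,1/(b+1))$ variable.

By the spectral theorem for the walk killed at $\rho$, $\bP(\Theta_{n-k}=2j+2)=\int s^j\nu(ds)$ for a positive measure $\nu$ on $[0,1)$. Thus $\Theta^{(i)}/2$ is geometric given its random mean $\mu_i$, and the $\mu_i$ are i.i.d. By \eqref{eq:Theta} and the Paley--Zygmund inequality, $\bP(\mu_i\ge\delta B_nn^{-3})\ge\delta/n$. Outside an event of probability $e^{-\delta n^2}=o(B_n^{-2})$, at least two indices $i\le I$ therefore have $\mu_i\ge\delta B_nn^{-3}$.

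A geometric law of mean $\mu$ has maximal weight $1/\mu$, and its increments have $\ell^1$ norm $2/\mu$. So the convolution of two such laws has increments at most $2/(\mu\mu')$, and further convolutions preserve this bound. We conclude by conditioning on $\CC^\circ$, $I$ and $(\mu_i)$.
\end{proof}

The bound on hitting times, the Markov property and a union bound over the leaves give $\bP(\CC_n>snB_n)\le2b^ne^{-\delta s}$. Hence, for each $p\ge1$,
\begin{equation}\label{eq:mom}
\|\CC_n/B_n\|_p=O(n^2).
\end{equation}

\begin{proof}[Proof of \eqref{eq:local}]
Let $y(t)=\sqrt{t/B_n}-m_n$, and suppose first that $|y(t)|\le n/2$. Take $A=N+7$ and $w=\lceil B_nn^{-A}\rceil$. By Lemma \ref{lem:lip},
\[
\sqrt{tB_n}\,\pi_n(t)=\frac{\sqrt{tB_n}}{w}\,\bP\big(y(t)<Y_n\le y(t+2w)\big)+O(n^{7-A}).
\]
Here $y(t+2w)-y(t)=w(tB_n)^{-1/2}(1+O(n^{-A}))$, which is of order $n^{-A-1}$. Now apply \eqref{eq:cdf} with $4A$ in place of $N$, and Taylor's formula.

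If $|y(t)|>n/2$, then the main term on the right of \eqref{eq:local} is negligible. Summing the lower bound on $\pi_n(t\pm2j)$ from Lemma \ref{lem:lip} over $j\ge0$ gives
\[
tB_n\,\pi_n(t)^2\le Cn^6\,(t/B_n)\min\{\bP(\CC_n\le t),\bP(\CC_n\ge t)\}.
\]
By \eqref{eq:cdf}, $\bP(|Y_n|>n/2)$ is negligible. So is the right side, by \eqref{eq:mom} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Part (a) is \eqref{eq:cdf} with $N=2$. For (c), integrate \eqref{eq:cdf}, with a larger $N$, against $py^{p-1}$ over $|y|\le n/2$. The remaining range is negligible, as above. In particular $\bE Y_n=\bar y+s_n+O(1/n)$ and $\bE Y_n^2=O(1)$, which gives the formula for $\bE\,\CC_n=B_n\bE(m_n+Y_n)^2$.

For (b), put $\wt F=F_{20}-\frac12\kappa_1^2F''$. By \eqref{eq:cdf},
\[
\bP(Y_n-s_n\le y)=F(y)+n^{-1}\wt F(y)+O^*(n^{-3/2}),
\]
which gives the upper bound. Suppose that $d_n(s_n')=o(1/n)$ along a subsequence. Then $s_n'-s_n=O(1/n)$ and $\wt F+n(s_n'-s_n)F'\to0$ along it, so $\wt F$ is a multiple of $F'$. We exclude this by showing that $\wt F/F'$ is unbounded.

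Return to the setting of Section \ref{sec:time}, with $N=3$ and $y=k^{3/4}$. Expanding \eqref{eq:gauss} in $1/x$ gives $\sJ'(0)=-\bar g_k$ and
\[
D_v'(0)=\Gamma_v-b^{-k}\sum_{w\in V_k}\big(\Gamma_w+\tfrac12(g_w-\bar g_k)^2\big),
\]
where $\Gamma_v$ is a sum of $k$ terms $\pm\gamma_u'^2/2$. The variable $(b^{-k}\sum_wg_w^2)^{1/2}$ has mean at most $\sqrt k$ and is a $1$-Lipschitz function of $(\gamma_u)$. By Gaussian concentration and chi-square tail bounds, the numbers $\zeta_v=(D_v'(0)-k)/c$ are thus all $O(k^{5/4})$, outside an event of negligible probability.

Let $z_v=y+ck+g_v-\bar g_k$ and $\Pi_v=\prod_{w\ne v}(1-\phi(z_w))$. The Jacobian contributes negligibly to the coefficient of $\ep^2$ in $H$, because $\bar g_k$ is centered and independent of $(z_v)$. Hence
\begin{align*}
\wt F(y)&=\bE\sum_{v\in V_k}\Big(\frac{\wt U(z_v)}{\phi'(z_v)}+\zeta_v\Big)|\phi'(z_v)|\,\Pi_v+O^*(\bar n^{-1/4}),\\
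F'(y)&=\bE\sum_{v\in V_k}|\phi'(z_v)|\,\Pi_v+O^*(\bar n^{-1/4}).
\end{align*}
Both error terms are $o(e^{-cy})$. Since $g_v-\bar g_k$ has variance at most $k$, a Gaussian change of measure bounds the contribution of the terms with $z_v<y/2$ to either sum by
\[
k^C\,\bE\sum_ve^{-cz_v}\one_{z_v<y/2}\le k^Ce^{-cy}e^{-y^2/(8k)}=o(e^{-cy}).
\]
In the other terms the bracket is at least $\delta k^{3/2}-Ck^{5/4}$, by Theorem \ref{thm:u}. The formula for $F$ shows that $F'(y)\ge\delta e^{-cy}$. Therefore $\wt F(y)/F'(y)\to\infty$ as $\bar n\to\infty$.
\end{proof}

\section{The non-covering probability: auxiliary results and proof of Theorem \ref{thm:u}}\label{sec:u}

From now on $\ep=\ep_n$ and $L=\log n$. Conditioning on the local times on $V_1$ gives
\begin{equation}\label{eq:rec}
u_{n+1}=f(Pu_n),\qquad f(s)=1-(1-s)^b,\qquad u_0=\one_{\{0\}} .
\end{equation}
By \eqref{eq:laplace}, a given leaf is missed with probability $e^{-x^2/(2n)}$. Hence, for $x=cn+\xi$,
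\begin{equation}\label{eq:ubar}
e^{-x^2/(2n)}\le u_n(x)\le\bar u_n(x):=b^ne^{-x^2/(2n)}=e^{-c\xi-\xi^2/(2n)},\qquad bP\bar u_n=\bar u_{n+1}.
\end{equation}
We rewrite \eqref{eq:dens} as
\begin{equation}\label{eq:iota}
p(x,x')=\sqrt{x/x'}\;\iota(xx')\,\sfp(x-x'),\qquad\iota(s)=\sqrt{2\pi s}\,e^{-s}I_1(s).
\end{equation}
Here $0\le\iota\le1$, since $I_1\le I_{1/2}$. As $s\to\infty$, $\iota$ has a complete asymptotic expansion $1-\frac3{8s}+\cdots$ in powers of $1/s$, see \cite[\S10.40]{NIST}.

Let $\PP$ be the space of smooth functions on $[0,\infty)$ whose derivatives all grow at most polynomially. Let $\EE$ be the space of smooth functions $U$ on $\bR$ such that:
\begin{itemize}
\item at $-\infty$, each derivative of $U$ is $O(e^{Az})$ for every $A$;
\item at $+\infty$, each derivative of $e^{cz}U(z)-p(z)$ is $O(e^{-\kappa z})$, for some $\kappa>0$ and some polynomial $p$, called the \emph{tail polynomial} of $U$.
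\end{itemize}
We write $\PP[L]$ and $\EE[L]$ for the polynomials in $L$ with coefficients in these spaces, and $\He_d$ for the monic Hermite polynomials orthogonal with respect to $\sfp$. Given functions $W_i(z,L)$ and $Q_i(\eta,L)$ and an integer $M$, define for $x=m_n+z\ge0$
\begin{equation}\label{eq:glue}
\wt u_n(x)=\begin{cases}
1,&z<-L^2,\\[2pt]
\sum_{i=0}^M\ep^iW_i(z,L),&|z|\le L^2,\\[4pt]
\sqrt{x/(cn)}\;e^{-cz-z^2/(2n)}\sum_{i=0}^{M+1}\ep^{i-1}Q_i(\ep z,L),&L^2<z\le L\sqrt n,\\[2pt]
0,&z>L\sqrt n.\end{cases}
\end{equation}

\begin{proposition}\label{prop:app}
To each real sequence $(a_j)_{j\ge0}$ with $a_0>0$ one can associate $W_0=\phi$, of the form \eqref{eq:phi} for some $\alpha_*>0$, together with $W_i\in\EE[L]$ for $i\ge1$ and $Q_i\in\PP[L]$ for $i\ge0$, of degree at most $i/2$ in $L$, such that the following hold.
\begin{enumerate}
\item[(a)] $\phi'\in\EE$ and $Q_0=a_0\eta$. For $j\ge1$, increasing $a_j$ by $\beta$ leaves $W_i$ and $Q_i$ unchanged for $i<2j$, and adds $\beta\He_{2j+1}$ to $Q_{2j}$.
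\item[(b)] For each $M$ and all large $n$, $0\le\wt u_n\le2(1\wedge\bar u_n)$, and for $x=m_{n+1}+z\ge0$,
\begin{equation}\label{eq:res}
|\wt u_{n+1}(x)-f(P\wt u_n(x))|\le n^{-M/2}e^{-cz-z^2/(3n)} .
\end{equation}
\item[(c)] $W_1=\kappa_1\phi'$, $\partial_LW_2=-\kappa_2\phi'$, and $(W_2(z,0)-\frac12\kappa_1^2\phi''(z))/\phi'(z)\sim z^2/(2c)$ as $z\to\infty$.
\end{enumerate}
\end{proposition}

To compare $u_n$ with $\wt u_n$ we use a lemma on Gaussian walks that are killed softly near the origin. Call kernels $K_n(\xi,\xi')$ \emph{admissible} if, for all large $n$,
\[
|K_n|\le1,\qquad|K_n|\le\tfrac34\ \text{ for }\xi\le-2L^2,\qquad|1-K_n|\le Cn^{-2}\ \text{ for }\xi\wedge\xi'\ge2L^2 .
\]
For a function $\omega_n$ on $\bR$ put
\[
\|\omega_n\|_n^2=\int\frac{\omega_n^2}{\sfp_n},\qquad\wh\omega_n(\eta)=\sqrt n\,\frac{\omega_n(\sqrt n\,\eta)}{\sfp_n(\sqrt n\,\eta)} .
\]
We view $\wh\omega_n$ as an element of $\mathcal H=L^2(\bR,\sfp)$, where its norm is $\sqrt n\|\omega_n\|_n$. Let $e_j=\He_{2j+1}\one_{(0,\infty)}\in\mathcal H$.

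\begin{lemma}\label{lem:stab}
Let $K_n$ be admissible and let $J\ge0$ be an integer. Suppose that for $n\ge n_0$,
\begin{equation}\label{eq:lin}
\omega_{n+1}(\xi)=\int\sfp(\xi-\xi')K_n(\xi,\xi')\,\omega_n(\xi')\,d\xi'+r_n(\xi),
\end{equation}
with $\|\omega_n\|_n<\infty$ and $\|r_n\|_{n+1}=O(n^{-J-3})$. Then the following hold, with limits taken in $\mathcal H$ along powers of $2$.
\begin{enumerate}
\item[(a)] Let $0\le j\le J$. If $j=0$, or if $n^{j-1}\wh\omega_n\to0$, then $n^j\wh\omega_n$ converges to a multiple of $e_j$.
\item[(b)] If $r_n\equiv0$ and $\wh\omega_{n_0}=\one_{[1,2]}$ for a large enough power of two $n_0$, then $\wh\omega_n$ converges to a positive multiple of $e_0$.
\end{enumerate}
\end{lemma}

We note that \eqref{eq:lin}, the Cauchy--Schwarz inequality and $\sfp*\sfp_n=\sfp_{n+1}$ give
\begin{equation}\label{eq:onestep}
\|\omega_{n+1}-r_n\|_{n+1}\le\|\omega_n\|_n,\qquad\|\omega_{n+1}-r_n\|_\infty\le\|\omega_n\|_n .
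\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Fix $J\ge N+3$ and $M=2J+6$. For a function $u$ on $[0,\infty)$ let
\[
\sw_n[u](\xi)=x^{-1/2}e^{c\xi}u(x)\one_{x\ge1},\qquad x=cn+\xi .
\]
Suppose $u$ vanishes on $[0,1)$. By \eqref{eq:iota} and $b=e^{c^2/2}$, for $x=c(n+1)+\xi\ge1$ and $x'=cn+\xi'$,
\begin{equation}\label{eq:conj}
\sw_{n+1}[bPu](\xi)=\int\sfp(\xi-\xi')\,\iota(xx')\,\sw_n[u](\xi')\,d\xi' .
\end{equation}

\emph{Step 1: Lemma \ref{lem:stab} applies to $\omega_n=\sw_n[u_n-\wt u_n]$, for any $(a_j)$.} We have $|\omega_n|\le2e^{-\xi^2/(2n)}$, so $\|\omega_n\|_n<\infty$. Moreover,
\[
f(Pu_n)-f(P\wt u_n)=\vartheta_n\,bP(u_n-\wt u_n),\qquad\vartheta_n=\frac1b\sum_{i=0}^{b-1}(1-Pu_n)^i(1-P\wt u_n)^{b-1-i},
\]
and $|\vartheta_n|\le1$. For $\xi\le-2L^2$, \eqref{eq:step} gives $P\wt u_n=1+o(1)$, so $|\vartheta_n|\le3/4$. For $\xi\ge2L^2$, both $Pu_n$ and $P\wt u_n$ are negligible by \eqref{eq:ubar}. Hence \eqref{eq:lin} holds with the admissible kernels $K_n=\vartheta_n(x)\iota(xx')\one_{x\wedge x'\ge1}$.

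The term $r_n$ consists of the error \eqref{eq:res} and of the contribution of $x'\in[0,1)$. By \eqref{eq:step}, the latter is at most $Ce^{c\xi-(x-1)^2/2}\le Ce^{-c^2n/2-\xi^2/(3n)}$. So $|r_n|\le Cn^{-M/2-1}e^{-0.3\,\xi^2/n}$, and both $\|r_n\|_{n+1}$ and $\|r_n\|_\infty$ are $O(n^{-J-3})$.

\emph{Step 2: dependence on the parameters.} In the third region of \eqref{eq:glue}, with $\eta'=\eta+\ep L/c$,
\[
\wh{\sw_n[\wt u_n]}(\eta)=\sqrt{2\pi/c}\;e^{(\eta^2-\eta'^2)/2}\sum_{i=0}^{M+1}\ep^iQ_i(\eta',L).
\]
In the second region the term $\ep^iW_i$ contributes $O^*(\ep^{i+1})$. The first region contributes negligibly to the norm. By dominated convergence, $\wh{\sw_n[\wt u_n]}\to\sqrt{2\pi/c}\,a_0e_0$ in $\mathcal H$. Likewise, increasing $a_j$ by $\beta$, for $1\le j\le J$, adds $n^{-j}(\sqrt{2\pi/c}\,\beta e_j+o(1))$ to this function.

\emph{Step 3: choice of the parameters.} By Steps 1 and 2, $\wh{\sw_n[u_n]}\to\beta_0e_0$ along powers of $2$, for some $\beta_0$. We claim that $\beta_0>0$. Since $f(s)\ge bs(1-s)^{b-1}$, \eqref{eq:conj} shows that $\sw_n[u_n]$ is a supersolution of \eqref{eq:lin} with $r_n=0$ and $K_n=(1-Cn^{-2})\one_{\xi\wedge\xi'\ge2L^2}$. By the lower bound in \eqref{eq:ubar}, it dominates a positive multiple of the solution in Lemma \ref{lem:stab}(b). This proves the claim.

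We can thus choose $a_0>0$ so that $\wh\omega_n\to0$. Suppose $a_0,\dots,a_{j-1}$ have been chosen so that $n^{j-1}\wh\omega_n\to0$. Then $n^j\wh\omega_n$ converges to a multiple of $e_j$, which by Step 2 we can cancel by adjusting $a_j$. After $J$ such steps, $n^J\wh\omega_n\to0$ along powers of $2$.

\emph{Step 4: pointwise bounds.} By \eqref{eq:onestep}, $\|\omega_n\|_n$ and $\|\omega_n\|_\infty$ are now $O(n^{-J})$ along all integers. Therefore
\[
\Big|u_n(m_n+z)-\sum_{i\le M}\ep^iW_i(z,L)\Big|\le Cn^{3-J}
\]
for $-L/c\le z\le L^2$. For $z>L^2$ both terms are negligible. For $z\le-L/c$ the sum differs negligibly from $1$, and $u_n\le1$ is non-increasing. The bound thus holds for all $z$.

Writing $W_i=\sum_{j\le i/2}L^jU_{i-2j,j}$ we get \eqref{eq:uexp}. By uniqueness of asymptotic expansions, its coefficients do not depend on $N$ or $J$. The remaining assertions are contained in Proposition \ref{prop:app}.
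\end{proof}

\subsection{Soft barriers: proof of Lemma \ref{lem:stab}}
The propagator of \eqref{eq:lin} from time $n$ to time $2n$ has the kernel $\sfp_n(\xi-\xi')\,\bE\Pi$, where $\Pi=\prod_{j<n}K_{n+j}(Z_{j+1},Z_j)$ and $Z$ is a Brownian bridge of length $n$ from $\xi'$ to $\xi$. Replacing $\Pi$ by $\one_{\min Z>0}$ gives the heat kernel killed at the origin. As a map from $\|\cdot\|_n$ to $\|\cdot\|_{2n}$, the difference of the two has squared Hilbert--Schmidt norm at most
\[
\iint\bE\big[(\Pi-\one_{\min Z>0})^2\big]\,\frac{\sfp_n(\xi-\xi')^2\,\sfp_n(\xi')}{\sfp_{2n}(\xi)}\,d\xi\,d\xi' .
\]
The form $(\xi-\xi')^2+\xi'^2/2-\xi^2/4$ is positive definite. So the weight is a constant multiple of the law of $\sqrt n$ times a fixed non-degenerate Gaussian vector. Give the endpoints of $Z$ this law, and consider three cases.
\begin{itemize}
\item Given $Z-\xi'$, the variable $\xi'$ has density $O(n^{-1/2})$. So $|\min Z|\le n^{1/4}$ has probability $O(n^{-1/4})$.
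\item If $\min Z>n^{1/4}$, then $\Pi=1+O(1/n)$.
\item Outside an event of negligible probability, $Z$ oscillates by at most $n^{1/4}/2$ on every interval of length $2n^{1/8}$. If also $\min Z<-n^{1/4}$, then $|\Pi|\le(3/4)^{n^{1/8}}$.
\end{itemize}
The difference therefore has norm $O(n^{-1/8})$.

In terms of $\wh\omega$, the killed heat kernel becomes an operator $S$ on $\mathcal H$ that does not depend on $n$. It annihilates the functions supported in $(-\infty,0)$. By reflection and the identity $\He_d(\xi/\sqrt n)\sfp_n=n^{d/2}(-\partial_\xi)^d\sfp_n$, we have $Se_j=2^{-j}e_j$. The $e_j$ form an orthogonal basis of $L^2((0,\infty),\sfp)$, so $\|S\|=1$. With $y_l=\wh\omega_{2^l}$, and using \eqref{eq:onestep} for the terms $r_n$, we arrive at
\begin{equation}\label{eq:dyadic}
\|y_{l+1}-Sy_l\|\le C2^{-l/8}\|y_l\|+C2^{-(J+1)l}.
\end{equation}
In particular $(y_l)$ is bounded. In case (b) the last term is absent, and the total change in the component of $y_l$ along $e_0$ is $O(n_0^{-1/8})$. So (b) follows from (a).

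For (a) we use an argument of Levinson type. If $y_{l+1}-Sy_l=O(2^{-sl})$ with $s>0$ not an integer, then
\begin{equation}\label{eq:lev}
y_l=\sum_{0\le i<s}\beta_i2^{-il}e_i+O(2^{-sl})
\end{equation}
for some constants $\beta_i$. Indeed, for $i<s$ the component of $2^{il}y_l$ along $e_i$ has increments $O(2^{-(s-i)l})$, while $S$ has norm less than $2^{-s}$ on the orthogonal complement of these $e_i$.

By \eqref{eq:dyadic}, we may start with $s=1/16$. As long as $s<j$, our hypothesis and \eqref{eq:lev} give $y_l=O(2^{-sl})$, and then \eqref{eq:dyadic} allows us to increase $s$ by $1/8$. We reach \eqref{eq:lev} with $s=j+1/16$, and with $\beta_i=0$ for $i<j$. \qed

\section{Matched expansions: proof of Proposition \ref{prop:app}}\label{sec:match}

\subsection{The travelling wave and two linear problems}
Let $P_0U(z)=(\sfp*U)(z+c)$, so that $e^{cz}bP_0U=\sfp*(e^{cz}U)$. By \eqref{eq:fix}, for any $\alpha_*>0$ the function \eqref{eq:phi} satisfies $\phi=f(P_0\phi)$. Put
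\[
\LL U=U-f'(P_0\phi)P_0U ,
\]
and note that $\LL\phi'=0$.

\begin{lemma}\label{lem:inner}
\begin{enumerate}
\item[(a)] The function $\phi$ satisfies the conditions defining $\EE$, with $1-\phi$ in place of $\phi$ at $-\infty$. Its tail polynomial is affine, with slope $cC_0\alpha_*$.
\item[(b)] If $R\in\EE$ has tail polynomial $0$, then $\LL U=R$ has exactly one solution $U\in\EE$ whose tail polynomial is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. Suppose that $\psi(z)=O(1+|z|)$ and that all derivatives of $r=\psi-\sfp*\psi$ are $O(e^{-\kappa|z|})$. Then all derivatives of $\psi''$ are $O(e^{-\kappa'|z|})$ for some $\kappa'>0$. Indeed, the Fourier transform of $r$, multiplied by $-\theta^2/(1-e^{-\theta^2/2})$, is holomorphic and rapidly decreasing in a strip around $\bR$. So it is the transform of a function $\psi_2$ with the stated decay. The transform of $\psi''-\psi_2$ is supported at the origin. This difference is thus a polynomial, which vanishes by the growth bound on $\psi$.

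(a) The increasing function $\bar\phi=1-\phi$ tends to $0$ at $-\infty$, and $\bar\phi=(P_0\bar\phi)^b$. So $\bar\phi(z)\le(\bar\phi(3z/4)+e^{-z^2/40})^2$ for large negative $z$. For $A$ large, induction gives $\bar\phi(-A(4/3)^j)\le\frac14e^{-(3/2)^j}$, which is faster than exponential decay. At $+\infty$, \eqref{eq:DL} gives $\phi(z)\sim cC_0\alpha_*ze^{-cz}$. The equation $\phi=f(P_0\phi)$ transfers both bounds to the derivatives. Now apply the observation to $\psi=e^{cz}\phi$, for which $r=e^{cz}(f(P_0\phi)-bP_0\phi)$.

(b) For $\psi=e^{cz}U$ the equation reads $\psi-T\psi=e^{cz}R$. Here $T\psi=\sk\,(\sfp*\psi)$, and $\sk=(1-P_0\phi)^{b-1}$ is increasing with values in $(0,1)$. The Gaussian random walk is recurrent, so $T^j1\to0$ pointwise, and there is at most one bounded solution.

Choose $\kappa>0$ so that $|e^{cz}R|\le C\zeta$, where $\zeta=1\wedge e^{-\kappa z}$. As $\sfp*\zeta/\zeta\to e^{\kappa^2/2}$ at $+\infty$, there is $z_0$ with $\sfp*\zeta-\zeta\ge\delta\zeta$ on $[z_0,\infty)$. If $A(1-\sk(z_0))\ge2$, it follows that $(1-T)(A-\zeta)\ge\delta\zeta$ on all of $\bR$. Hence $\sum_jT^j\zeta\le A/\delta$, and $\psi=\sum_jT^j(e^{cz}R)$ is a bounded solution.

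By the equation and (a), $\psi$ is smooth with bounded derivatives, and these decay faster than exponentially at $-\infty$. The observation, with $r=e^{cz}R-(1-\sk)\,\sfp*\psi$, shows that $U\in\EE$. Its tail polynomial is constant because $\psi$ is bounded.
\end{proof}

For the outer problem let $\cA_d=\partial_\eta^2-\eta\partial_\eta+d$ and $\langle Q,\wt Q\rangle=\int_0^\infty Q\wt Qe^{-\eta^2/2}d\eta$. Then $\cA_d\He_d=0$, and integration by parts gives
\begin{equation}\label{eq:green}
\langle\cA_dQ,\He_d\rangle=Q(0)\He_d'(0)-Q'(0)\He_d(0).
\end{equation}

\begin{lemma}\label{lem:outer}
Let $d\ge1$ be an integer, and let $T\in\PP[L]$ and $q\in\bR[L]$ have degree at most $e$. There is $Q\in\PP[L]$ with $\cA_dQ-2\partial_LQ=T$ and $Q(0,L)=q(L)$. Its degree is at most $e$ for even $d$, and at most $e+1$ for odd $d$.
\end{lemma}

\begin{proof}
The map $\cA_0:\PP\to\PP$ is onto, as one sees by taking $Q'(\eta)=-\int_0^\infty e^{-\eta s-s^2/2}T(\eta+s)\,ds$. Since $(\cA_dQ)'=\cA_{d-1}Q'$ and $\cA_d1=d$, every $\cA_d$ is onto by induction.

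We solve for the coefficients of $L^e,\dots,L^0$ in turn. For even $d$ we have $\He_d(0)\ne0$, so each boundary value can be corrected by a multiple of $\He_d$. For odd $d$, before solving for the coefficient of $L^j$ we add $\theta L^{j+1}\He_d$ to $Q$. This preserves the conditions already met, and adds $2\theta(j+1)\He_d$ to the right side of the current equation. By \eqref{eq:green}, a suitable $\theta$ gives the required boundary value.
\end{proof}

\subsection{The formal solution: proof of part (a)}
Here we work with formal power series in $\ep$, treating $L$ as an indeterminate and writing $\la=\ep^2L$. Passing from $n$ to $n+1$ replaces $\ep$ by $\ep(1+\ep^2)^{-1/2}$ and $L$ by $L+\log(1+\ep^2)$. Also $m_{n+1}=m_n+c-\Delta$, where $\Delta=c^{-1}\log(1+\ep^2)$, and $\ep^2m_n=c-\la/c$.

\emph{Inner equations.} By \eqref{eq:iota}, there are polynomials $\pi_{ij}$ such that
\begin{equation}\label{eq:kerexp}
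p(m_{n+1}+z,\,m_n+z+c+s)\sim\sfp(s)\Big(1+\ep^2\sum_{i,j\ge0}\ep^{2i}\la^j\pi_{ij}(z,s)\Big).
\end{equation}
For $|z|,|s|=O^*(1)$, truncation before order $\ep^d$ leaves an error $O^*(\ep^d)\sfp(s)$. As $P$ is a Markov kernel, $\int\sfp(s)\pi_{ij}(z,s)\,ds=0$.

Substitute $u_n(m_n+z)=\sum_i\ep^iW_i(z,L)$, with $W_0=\phi$, in \eqref{eq:rec}. The coefficient of $\ep^i$, $i\ge1$, gives
\begin{equation}\label{eq:inner}
\LL W_i=R_i,
\end{equation}
where $R_i$ is determined by $W_0,\dots,W_{i-1}$. We have $R_1=0$, and $R_2$ is free of $L$.

The space $\EE$ is closed under products, translations, multiplication by polynomials or by $P_0\phi$, and convolution with a polynomial times $\sfp$. The constant limit of $\phi$ at $-\infty$ is annihilated by each $\pi_{ij}$. So, if the earlier $W_j$ are as stated in the proposition, then $R_i\in\EE[L]$, with degree at most $i/2$.

\emph{Outer equations.} Write $u_n(x)=\sqrt{x/(cn)}\,e^{-cz}v_n(z)$ for $x=m_n+z$. By \eqref{eq:conj}, the linearized recursion $u_{n+1}=bPu_n$ becomes
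\begin{equation}\label{eq:v}
v_{n+1}(z)=(1+\ep^2)^{3/2}\int\sfp(s)\,\iota(xx')\,v_n(z-\Delta+s)\,ds,
\end{equation}
now with $x=m_{n+1}+z$ and $x'=m_n+z-\Delta+s$. Substitute
\[
v_n(z)=\sum_i\ep^{i-1}Q_i(\eta,L)e^{-\eta^2/2},\qquad\eta=\ep z,
\]
and expand at fixed $\eta$. The coefficient of $\ep^{i+1}$ gives
\begin{equation}\label{eq:outer}
\cA_{i+1}Q_i-2\partial_LQ_i=\frac2c\,(Q_{i-1}'-\eta Q_{i-1})+T_i .
\end{equation}
Here $Q_{-1}=T_0=T_1=0$, and $T_i$ is a linear combination of derivatives of $Q_0,\dots,Q_{i-2}$, with coefficients polynomial in $(\eta,L)$.

The variable $L$ enters these coefficients only through $\iota(xx')-1$, which is $\ep^4$ times a series in $\ep$ and $\la$. So, if the earlier $Q_j$ have degree at most $j/2$, the right side of \eqref{eq:outer} has degree at most $(i-1)/2$.

The function $Q_0=a_0\eta$ solves the first equation. In fact $ze^{-z^2/(2n)}$ solves \eqref{eq:v} exactly when $\Delta$ is replaced by $0$ and $\iota$ by $1$. Since $\ep\Delta=\ep^3/c+O(\ep^5)$, $\int s\,\sfp(s)\,ds=0$ and $\iota(xx')=1-3\ep^4/(8c^2)+\cdots$, it follows that
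\begin{equation}\label{eq:T2}
T_2=3Q_0/(4c^2).
\end{equation}

\emph{Matching.} Taylor expansion at $\eta=0$ defines polynomials $p_i(z,L)$ through
\begin{equation}\label{eq:match}
\sum_{i\ge0}\ep^ip_i(z,L)=\Big(1+\ep^2\Big(\frac zc-\frac L{c^2}\Big)\Big)^{1/2}e^{-\ep^2z^2/2}\sum_{i\ge0}\ep^{i-1}Q_i(\ep z,L).
\end{equation}
We require that $W_i$ have tail polynomial $p_i$. Note that $p_i^\circ:=p_i-Q_{i+1}(0,L)$ depends only on $Q_0,\dots,Q_i$. The construction will ensure that $Q_j(0,L)$ has degree at most $(j-1)/2$, and then $p_i^\circ$ has degree at most $i/2$ in $L$.

Choose $\alpha_*$ so that $\phi$ has tail polynomial $a_0(z+\beta_*)$, for some $\beta_*$. Solve \eqref{eq:outer} for $Q_1$ with $Q_1(0)=a_0\beta_*$. Then $W_0$ is matched.

Let $i\ge1$, and suppose that $Q_0,\dots,Q_i$ and the matched $W_0,\dots,W_{i-1}$ have been constructed. Let $W^\circ$ be $e^{-cz}p_i^\circ$ times a fixed smooth cutoff, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. We claim that $\LL W^\circ-R_i$ has tail polynomial $0$.

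The nonlinear terms of $f$ have tail polynomial $0$. So the tail polynomial in question is the coefficient of $\ep^i$ in $e^{cz}(u_{n+1}-bPu_n)$, computed for the series $u_n=e^{-cz}(\sum_{j<i}\ep^jp_j+\ep^ip_i^\circ)$. Up to order $\ep^i$, this series is the re-expansion at fixed $z$ of the outer sum built from $Q_0,\dots,Q_i$. By \eqref{eq:outer}, that sum solves the linearized recursion up to terms of order $\ep^{i+2}$. This proves the claim.

Lemma \ref{lem:inner}(b), applied to each power of $L$, now provides $W^\bullet$ with $\LL W^\bullet=R_i-\LL W^\circ$. Its tail polynomial $q(L)$ is free of $z$, and both $W^\bullet$ and $q$ have degree at most $i/2$. Put $W_i=W^\circ+W^\bullet$. Obtain $Q_{i+1}$ from Lemma \ref{lem:outer} with boundary value $q$, using a fixed linear choice of solution. If $i+1=2j$, add $a_j\He_{2j+1}$ to it. This completes the induction and proves part (a).

\subsection{Error bounds: proof of part (b)}
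For $|z|\le3L^2$ each $W_i$ is $O^*(1\wedge e^{-cz})$. So $\wt u_n=(1+o(1))\phi$ in the second region of \eqref{eq:glue}. In the third region the sum equals $(1+o(1))a_0z$, because $Q_1$ is free of $L$. Comparison with \eqref{eq:ubar} gives $0\le\wt u_n\le2(1\wedge\bar u_n)$.

We check \eqref{eq:res} in four ranges. For $z\le-L^2/2$ its left side is bounded, while its right side is at least $n^{-M/2}e^{c|z|/2}$, which tends to infinity. For $z\ge L\sqrt n/2$ its left side is at most $C\bar u_{n+1}(x)\le Cne^{-cz-0.4z^2/n}$, which suffices.

In the other two ranges we may restrict $P(x,dx')$ to $|x'-x|\le L^2/4$. Indeed, by \eqref{eq:step} and the bound $\wt u_n(m_n+z')\le2ne^{-cz'}$, the discarded part is at most $e^{-cz-L^4/40}$. The same cost covers restoring the full Gaussian integrals after expansion.

Let $-L^2/2\le z\le2L^2$. Only points $m_n+z'$ with $-L^2\le z'\le3L^2$ are then involved. At such points the matching gives
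\[
\wt u_n(m_n+z')=\sum_{i\le M}\ep^iW_i(z',L)+O^*(\ep^{M+1})e^{-cz'},
\]
and similarly at time $n+1$. By \eqref{eq:kerexp} and \eqref{eq:inner}, the terms of order up to $\ep^M$ cancel. What remains is $O^*(\ep^{M+1})e^{-cz}$, as required.

Finally let $2L^2\le z\le L\sqrt n/2$. Only the third line of \eqref{eq:glue} is then involved, and $\eta=\ep z\le L$. So $e^{-\eta'^2/2}\le Ce^{-\eta^2/2}$ whenever $|\eta'-\eta|\le\ep L^2$. Taylor's formula and \eqref{eq:outer} give
\[
\wt u_{n+1}(x)-bP\wt u_n(x)=O^*(\ep^{M+3})e^{-cz-\eta^2/2}.
\]
The nonlinear terms of $f$ contribute at most $C\bar u_{n+1}(x)^2$. As $z\ge2L^2$, this is a negligible multiple of $e^{-cz-z^2/(3n)}$. Part (b) follows.

\subsection{The first corrections: proof of part (c)}
By \eqref{eq:match}, the leading term of $p_2$ in $z$ is $-a_0z^3/2$. The tail polynomials of $\phi'$ and $\phi''$ are affine, and that of $\phi'$ is $-ca_0(z+\beta_*-1/c)$. This gives the last assertion of (c).

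For the other two, divide all $Q_i$ and $p_i$ by $a_0$. By the uniqueness in Lemma \ref{lem:inner}(b), a solution $U\in\EE$ of $\LL U=0$ whose normalized tail polynomial is affine with slope $s$ equals $-(s/c)\phi'$. This applies to $W_1$ and to $\partial_LW_2$, so it remains to find two slopes.

Put $h_2=1-\eta^2=-\He_2$, for which $\langle h_2,h_2\rangle=\sqrt{2\pi}$. Equation \eqref{eq:outer} reads $\cA_2Q_1=(2/c)h_2$, so \eqref{eq:green} gives $Q_1'(0)=-2\sqrt{2\pi}/c$. Since $p_1=Q_1'(0)z+Q_2(0)$, we find
\begin{equation}\label{eq:first}
W_1=\kappa_1\phi',\qquad Q_2(0)=-\frac{2\sqrt{2\pi}}c\Big(\beta_*-\frac1c\Big).
\end{equation}

We also need $\langle Q_1,h_2\rangle$. For $\nu$ near $2$ let $h_\nu(\eta)=e^{\eta^2/4}\mathsf D_\nu(\eta)/\mathsf D_\nu(0)$, where $\mathsf D_\nu$ is the parabolic cylinder function. By \cite[\S\S12.2, 12.9]{NIST}, $h_\nu$ is analytic in $\nu$, grows polynomially in $\eta$ locally uniformly in $\nu$, and satisfies
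\[
\cA_\nu h_\nu=0,\qquad h_\nu(0)=1,\qquad h_\nu'(0)=-\sqrt2\,\frac{\Gamma((1-\nu)/2)}{\Gamma(-\nu/2)} .
\]
Differentiating in $\nu$ shows that $Q_1=\beta_*h_2-(2/c)\,\partial_\nu h_\nu|_{\nu=2}$, since both sides are solutions of polynomial growth with the same value at $0$. With $\nu=2+2t$, \eqref{eq:green} gives
\[
\langle h_\nu,h_2\rangle=\frac{h_\nu'(0)}{\nu-2}=\sqrt2\,\frac{(1+t)\,\Gamma(\frac12-t)}{(1+2t)\,\Gamma(1-t)}=\sqrt{2\pi}\,\big(1+(2\log2-1)t+O(t^2)\big).
\]
Hence $\langle Q_1,h_2\rangle=\sqrt{2\pi}\,(\beta_*-(2\log2-1)/c)$.

The coefficient of $L$ in $Q_2$ is a multiple $\theta\He_3$ of $\He_3$. Pair \eqref{eq:outer} for $i=2$ with $\He_3$, using \eqref{eq:green}, \eqref{eq:T2} and
\[
\langle\He_3,\He_3\rangle=3\sqrt{2\pi},\qquad\langle\eta,\He_3\rangle=0,\qquad\langle Q_1'-\eta Q_1,\He_3\rangle=3\langle Q_1,h_2\rangle .
\]
The result is
\[
-3Q_2(0)-6\sqrt{2\pi}\,\theta=\frac6c\,\langle Q_1,h_2\rangle .
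\]
By \eqref{eq:first} the terms in $\beta_*$ cancel, and $\theta=(2\log2-2)/c^2$. According to \eqref{eq:match}, the slope of $\partial_Lp_2$ is
\[
\theta\He_3'(0)-\frac1{2c^2}=\frac{11-12\log2}{2c^2}=c\,\kappa_2 .
\]
Thus $\partial_LW_2=-\kappa_2\phi'$. This completes the proof of Proposition \ref{prop:app}, and with it the proofs of Theorems \ref{thm:u} and \ref{thm:main}. \qed

\end{document}
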